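# Exact relaxation law for random sequential adsorption of mixtures on a triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random sequential adsorption of an arbitrary finite mixture of extended objects on a triangular lattice is studied analytically. We prove that, at all times, $\theta_{jam}-\theta(t)$ is a convergent sum of exponentials with positive coefficients. This establishes the law $\theta_{jam}-\theta(t)\sim\Delta\theta\,e^{-t/\sigma}$, with an error bound and an exact combinatorial formula for $\sigma$. For shapes that tile the lattice, $\sigma=\max 6/(n_ir_i)$, where $n_i$ is the symmetry order, $r_i$ is the fractional concentration, and the maximum runs over the shapes that contain no other component. The rule inferred from simulations, that the least symmetric object fixes $\sigma$, is false in general, even for a single shape. For unrestricted mixtures it is NP-hard even to approximate $\sigma$. We also find the limiting distribution and the mean of the jamming time of a finite lattice.

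## I. Introduction

Random sequential adsorption (RSA) is the basic model of irreversible monolayer growth [1]. Objects arrive at random positions, are rejected if they overlap the deposit, and otherwise stay forever. On a lattice the coverage is usually fitted at late times by

$$\theta(t)\simeq\theta_{jam}-\Delta\theta\,e^{-t/\sigma}.\tag{1.1}$$

The standard explanation is heuristic: only small isolated gaps survive, and they fill independently [2]. The rate equations also yield long series in $t$ or $1-e^{-t}$ [3], but these are expansions about the empty lattice and must be extrapolated to late times.

The dependence of $\sigma$ on shape has been studied mainly by simulation. Švrakić and Henkel [4] treated mixtures of line segments. Lončarević, Budinski-Petković and Vrhovac [5] simulated 21 shapes and 22 binary mixtures on the triangular lattice. They concluded that $\sigma$ is fixed by the symmetry order of the less symmetric component, with $\sigma\simeq11.6$, $5.65$, $3.97$ and $0.985$ for orders 1, 2, 3 and 6. Later simulations supported the decisive role of symmetry for polydisperse mixtures [6] and larger objects [7]. On the cubic lattice, $\sigma$ was found to equal the number of distinct orientations of the object [8].

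The closest rigorous result known to us is due to Sudbury [9]. He found the mean jamming time of a large lattice under two assumptions: all arrival rates are equal, and an arbitrarily late first arrival succeeds with probability bounded away from zero.

In this paper we derive Eq. (1.1), all its corrections, and the value of $\sigma$ for every finite mixture at every composition. We obtain closed forms for all mixtures of the shapes of Ref. [5], show where the symmetry rule fails, and remove both of Sudbury's assumptions. The main step is to integrate the usual rate equations backwards from the jammed state, which makes every term of the expansion positive.

Section II defines the model and the tools. The results and their proofs are in Sec. III, and Sec. IV contains final remarks.

## II. Definition of the model and the method

Sites are labeled by $(x,y)\in\mathbb Z^2$, with nearest-neighbor vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. A *motion* is a rotation about the origin by a multiple of $60^\circ$, followed by a lattice translation. A mixture consists of finite connected sets of sites $X_1,\dots,X_m$, with fractional concentrations $r_i>0$ that sum to 1. Self-avoiding walks are a special case. The symmetry order $n_i$ is the number of motions that map $X_i$ onto itself.

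Each site is selected at the times of a Poisson process of unit rate. Species $i$ is then chosen with probability $r_i$ and tried in one of the six orientations, chosen uniformly. This is the model of Ref. [5] in continuous time, with the same unit of one attempt per site. We write $\theta_i(t)$ for the probability that a given site is covered by species $i$, and $\theta=\sum_i\theta_i$.

A *placement* $p$ of species $i$ is an image of $X_i$ under a motion, labeled by $i$. There are $6/n_i$ of them per site, and each is attempted at rate

$$\lambda_p=n_ir_i/6.\tag{2.1}$$

Let $\lambda_-$ and $\lambda_+$ be the smallest and largest of these rates. Only the first attempt at $p$ matters. Its time $\xi_p$ is exponential with rate $\lambda_p$, and these times are independent.

We use the standard *locality* property of RSA [9,10]. The fate of $p$ is determined by the chains of overlapping placements that start at $p$ and have decreasing times. A given chain of $k$ steps is decreasing with probability at most $(\lambda_+/\lambda_-)^k/k!$, while the number of chains grows only exponentially in $k$. The process is therefore well defined on the infinite lattice. Moreover, the whole history of a fixed finite set of placements is unchanged by suppressing all attempts beyond distance $R$, except with a probability that vanishes as $R\to\infty$. This holds uniformly for periodic $L\times L$ lattices, and also when some other attempts are suppressed.

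A *packing* is a set of mutually disjoint placements. A placement is *available* if it is disjoint from every member of the packing, and *blocked* otherwise. Let $\mathcal A_t$ be the set of placements available at time $t$. For a finite set $K$ of placements, put $\lambda(K)=\sum_{p\in K}\lambda_p$. Let $\partial K$ be the set of placements outside $K$ that overlap a member of $K$.

We call a finite nonempty set $K$ a *target* if it is connected under overlap and some packing leaves all of $K$ available while blocking all of $\partial K$. Being a target does not depend on the concentrations.

Finally, suppress all attempts at members of $K$, and let $g_t(K)$ be the probability that all of $K$ is then available at time $t$. It decreases to a limit $g(K)$. For a single placement this is the quantity used in Ref. [9].

**Lemma.** For every finite $K$,

$$\mathbb P(K\subseteq\mathcal A_t)=e^{-\lambda(K)t}g_t(K).\tag{2.2}$$

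A connected $K$ has $g(K)>0$ if and only if it is a target.

*Proof.* The event $K\subseteq\mathcal A_t$ requires $\xi_p>t$ for all $p\in K$. When this holds, the process agrees up to time $t$ with the suppressed process, which is independent of these times. This gives Eq. (2.2).

If $K$ stays available forever in the suppressed process, every member of $\partial K$ is rejected. The final deposit then shows that $K$ is a target.

Conversely, let a packing $\Pi$ show that $K$ is a target. We may take $\Pi$ finite by keeping one blocker for each member of $\partial K$. Let $E$ be the event that every member of $\Pi$ is attempted before time 1, and that no placement outside $\Pi\cup K$ overlapping a member of $\Pi\cup K$ is. This event involves finitely many times and has positive probability. On $E$ the suppressed process adsorbs all of $\Pi$, and $K$ stays available forever. ∎

## III. Results and discussion

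We begin with the form of the approach to jamming. For $p\in K$, list the other members of $K$ in order of increasing $\xi$. Let $w_p(K)$ be the probability that each of them overlaps $p$ or an earlier member of the list. Thus $w_p(\{p\})=1$, and $w_p(K)>0$ exactly when $K$ is connected.

**Theorem 1.** Let $p$ be any placement of species $i$. For all $t\ge0$,

$$\theta_i(\infty)-\theta_i(t)=r_i|X_i|\sum_{K\ni p}\frac{w_p(K)\,g(K)}{\lambda(K)}\,e^{-\lambda(K)t}.\tag{3.1}$$

The sum runs over targets, and every term is strictly positive. The smallest rate in it is

$$\frac1{\sigma_i}=\min_{\Pi}\ \lambda\big(\{q:\ q\cap p\ne\emptyset,\ q\text{ is available in }\Pi\}\big),\tag{3.2}$$

where $\Pi$ ranges over the packings that leave $p$ available.

*Proof.* Work first on a periodic $L\times L$ lattice, and put $f_t(H)=\mathbb P(H\subseteq\mathcal A_t)$. The set $H$ ceases to be available when a member of $H\cup\partial H$ is adsorbed. This gives the usual hierarchy [1,3]

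$$\dot f_t(H)=-\lambda(H)f_t(H)-\sum_{q\in\partial H}\lambda_qf_t(H\cup\{q\}).$$

Substitute Eq. (2.2) and integrate from $t$ to $\infty$:

$$g_t(H)=g(H)+\sum_{q\in\partial H}\int_t^\infty\lambda_qe^{-\lambda_qs}\,g_s(H\cup\{q\})\,ds.\tag{3.3}$$

Iterate Eq. (3.3), starting from $H=\{p\}$. The iteration ends because the lattice is finite. It produces one term for each sequence $q_1,\dots,q_k$, $k\geq0$, with $q_j\in\partial\{p,q_1,\dots,q_{j-1}\}$. With $K=\{p,q_1,\dots,q_k\}$, that term is

$$g(K)\,\mathbb P(t<\xi_{q_1}<\dots<\xi_{q_k})=g(K)\,e^{-[\lambda(K)-\lambda_p]t}\,\mathbb P(\xi_{q_1}<\dots<\xi_{q_k}).$$

Summing over the orderings of each $K$ gives

$$f_t(\{p\})=\sum_{K\ni p}w_p(K)\,g(K)\,e^{-\lambda(K)t}.\tag{3.4}$$

The coefficients are nonnegative, and setting $t=0$ shows that they sum to 1. Hence the terms with $|K|>M$ contribute at most $e^{-M\lambda_-t}$, uniformly in $L$. The remaining terms are bounded in number, and by locality they and $f_t(\{p\})$ converge as $L\to\infty$. Letting $L\to\infty$ and then $M\to\infty$ proves Eq. (3.4) on the infinite lattice for $t>0$. Monotone convergence extends it to $t=0$.

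By the Lemma, the nonzero terms are exactly the targets. All placements of one species are equivalent under motions, so $\dot\theta_i=r_i|X_i|f_t(\{p\})$. Termwise integration gives Eq. (3.1).

It remains to prove Eq. (3.2). Write $A(\Pi)$ for the set appearing there. If $\Pi$ shows that $K\ni p$ is a target, then $A(\Pi)\subseteq K$. Conversely, extend any $\Pi$ to a packing $\Pi'$ that is maximal among those leaving $p$ available. Every placement available in $\Pi'$ overlaps $p$. So $A(\Pi')$ is a target that contains $p$ and lies in $A(\Pi)$. The two minima are therefore equal. ∎

The proof applies equally on a line, where it can be checked. For dimers at unit rate the targets are runs of consecutive placements, with $g=e^{-2}$. The weights of the runs of $k+1$ placements sum to $2^k/k!$. Equation (3.4) then gives the known result $f_t=e^{-t}\exp(2e^{-t}-2)$ [1].

Now sum Eq. (3.1) over the species. Put $\sigma=\max_i\sigma_i$, and let $\Delta\theta>0$ be the sum of the coefficients with rate $1/\sigma$. Only finitely many rates lie below any bound, so we may let $1/\sigma'$ be the next one. Since all the coefficients sum to $\theta_{jam}$,

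$$0\le\theta_{jam}-\theta(t)-\Delta\theta\,e^{-t/\sigma}\le(\theta_{jam}-\Delta\theta)\,e^{-t/\sigma'}\qquad(t\ge0).\tag{3.5}$$

If there is no next rate, the middle expression is zero. This proves Eq. (1.1) for every mixture. Two further consequences follow.

a) The function $\ln[\theta_{jam}-\theta(t)]$ is convex, with slope at most $-1/\sigma$. A straight-line fit to noise-free data can therefore only underestimate $\sigma$.

b) Only objects within a bounded distance of $p$ affect Eq. (3.2), so it is a minimum of finitely many linear forms in the $r_j$. Hence $1/\sigma$ is a concave, piecewise linear function of the concentrations.

We next evaluate the minimum. Let the *closure* $X_i^*\supseteq X_i$ be the set of sites that cannot be covered by any placement disjoint from $X_i$. This is a version of the closing operation of mathematical morphology [11]. For a set of sites $Y$, let $\Lambda(Y)$ be the total rate of the placements contained in $Y$. We say that $Y$ *tiles* if the lattice can be partitioned into images of $Y$ under motions.

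**Theorem 2.** For every mixture, $1/\sigma_i\ge\Lambda(X_i^*)$. If some set $Y$ with $X_i\subseteq Y\subseteq X_i^*$ tiles, then

$$1/\sigma_i=\Lambda(Y).\tag{3.6}$$

*Proof.* Take $p=X_i$. A packing that leaves $p$ available misses $X_i^*$, so every placement inside $X_i^*$ is available. Each of these overlaps $p$, because a placement disjoint from $p$ misses $X_i^*$. Equation (3.2) gives the inequality.

Now take a tiling by sets $hY$, where one of the motions $h$ is the identity. The placements $hX_i$ for the other motions form a packing that leaves $p$ available. A placement disjoint from $hX_i$ is disjoint from $hX_i^*\supseteq hY$. So every available placement lies in $Y$, and $1/\sigma_i\le\Lambda(Y)\le\Lambda(X_i^*)$. ∎

Suppose that no two shapes are related by a motion. Call a shape *minimal* if no other shape of the mixture fits inside it. A minimal shape that tiles has $1/\sigma_i=n_ir_i/6$. A nonminimal shape $X_j$ contains a minimal one $X_i$, so $1/\sigma_j>n_ir_i/6$. Hence, **whenever the minimal shapes tile,**

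$$\sigma=\max_{i\ \mathrm{minimal}}\frac{6}{n_ir_i}.\tag{3.7}$$

The other shapes may be arbitrary.

Table I shows that Theorem 2 covers every shape of Ref. [5]. If a linear form takes each residue modulo $N$ exactly once on a set, then the translates of that set by the kernel of the form tile the lattice. The only shape missing from the table is the ring (Q), which is the hexagon (T) without its center. In the absence of monomers the center belongs to the closure, so we take $Y=(\mathrm T)$.

**Table I.** Tilings for the shapes of Ref. [5], with the labels used there. For (J) and (P), the form is applied to the union of the shape and the stated half-turned copy.

| Shape | Sites | Form |
|---|---|---|
| A, B, C, E, F, H, I, N, O, R, S, U | walks of $\ell$ steps, each $(1,0)$ or $(0,1)$ | $x+y \bmod (\ell+1)$ |
| D | $(0,0),(1,0),(0,1)$ | $x+2y \bmod 3$ |
| G | $(0,0),(1,0),(2,0),(1,1)$ | $x+2y \bmod 4$ |
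| K | $(0,0),(1,0),(1,1),(0,1)$ | $x+2y \bmod 4$ |
| L | $(0,0),(1,0),(0,1),(0,2)$ | $3x+y \bmod 4$ |
| M | $(0,0),(1,0),(0,1),(-1,2)$ | $x+2y \bmod 4$ |
| T | the origin and its six neighbors | $x+3y \bmod 7$ |
| J | $(0,0),(1,0),(1,1),(0,2)$; copy $(3,0)-\mathrm J$ | $x+3y \bmod 8$ |
| P | $x,y\ge0$, $x+y\le2$; copy $(3,2)-\mathrm P$ | $x+4y \bmod 12$ |

For these pure shapes we obtain $\sigma=6,3,2,1$ at symmetry orders $1,2,3,6$. The values measured in Ref. [5] are about $5.9$, $3.0$, $2.0$ and $0.99$.

For a general pure shape of symmetry order $n$, however, $6/n$ is only an upper bound. Let $W$ be the self-avoiding walk that starts at $(1,0)$ and then runs around the 12 sites at lattice distance 2 from the origin. It has symmetry order 1. A copy disjoint from $W$ can neither cross the ring nor fit inside it, so $W^*$ contains the full 19-site hexagon. This hexagon tiles, by the form $x+8y\bmod19$, and contains exactly six placements of $W$. Therefore **$\sigma=1$, where the symmetry rule predicts 6.** No target consists of a single placement, so the second assumption of Ref. [9] fails as well.

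Table II compares the exact values with all the mixtures simulated in Ref. [5]. Of the 22 measured values, 21 lie below the exact ones, consistent with a).

**Table II.** Relaxation times at equal concentrations.

| Mixtures | Exact $\sigma$ | Measured in Ref. [5] |
|---|---|---|
| B+C, C+D, E+F, F+K, O+R, P+R, Q+R, S+U, T+U | 12 | 11.21–12.07 |
| A+B, A+E, A+N, A+O, A+S, B+D, E+K, O+P, O+Q, S+T | 6 | 5.41–5.87 |
| D+P, P+Q | 4 | 3.95–3.98 |
| Q+T | 1 | 0.985 |

In none of these pairs does a more symmetric shape fit inside a less symmetric one, which is why the symmetry rule described them. It fails for other pairs from the same list. The triangle (D), of order 3, fits inside (G), of order 1. At equal concentrations Eq. (3.7) gives **$\sigma=4$, where the rule predicts about 12.** This mixture relaxes faster than pure (G), so mixing does not always slow the deposition.

The last row of Table II is not a general property of sixfold symmetry. It arises because (Q) and (T) fit exactly the same gaps, so their rates add. An equal mixture of (T) and the 19-site hexagon has $\sigma=2$.

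Equation (3.6) also gives the relaxation times of the individual components, which were studied numerically in Ref. [6]. For example, in a mixture of straight $k$-mers, $k\ge2$, with concentrations $r_k$,

$$\frac1{\sigma_k}=\frac13\sum_{j\le k}(k-j+1)\,r_j.\tag{3.8}$$

We turn to the dependence on composition. If all shapes are minimal and tile, Eq. (3.7) is smallest at $r_i\propto1/n_i$. Its minimum is $\sum_i6/n_i$, the sum of the pure relaxation times. For (B)+(D),

$$\sigma=\max\{3/r_B,\ 2/(1-r_B)\},$$

with minimum 5 at $r_B=3/5$. Reference [5] found the minimum near $0.6$. For (T)+(U) we get $\sigma=\max\{1/r_T,\ 6/(1-r_T)\}$. The reported increase with $r_T$ thus holds for $r_T>1/7$ and is reversed below that value.

It is natural to ask for an equally simple rule for all mixtures. Unless P = NP, no efficiently computable rule exists.

**Theorem 3.** Given the shapes as lists of sites and the concentrations as rational numbers, it is NP-hard to approximate $\sigma$ within any fixed factor.

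*Proof.* We reduce from 3-satisfiability, which is NP-complete [12]. Take a formula with variables $z_1,\dots,z_v$ and $s$ clauses.

Let $X$ be a ladder in the box $B=\{0\le x\le b,\ 0\le y\le4\}$. It consists of the rows $y=0$ and $y=4$ and of single columns, the rungs, which include $x=0$ and $x=b$. The rungs divide the rest of $B$ into cells of height 3. From left to right the cell widths are 3, followed by $v$ repetitions of the pair 3, 4.

In the $k$th wide cell, mark the middle site of the leftmost column with $z_k$, and that of the rightmost column with $\neg z_k$. Let $C_j$ be $X$ together with the sites marked by the literals of clause $j$. Let $Z=\{0,1,2\}^2$. Give $Z$ and each $C_j$ concentration $\rho$, and give $X$ concentration $\varepsilon\rho$, where $0<\varepsilon<1$ and $\rho=1/(s+1+\varepsilon)$.

Suppose the formula is unsatisfiable, and consider a packing that leaves $X$ available. An object that meets a cell lies inside it. It must be a translate of $Z$, since the ladders are too large and the other orientations of $Z$ span five rows or five columns. A wide cell holds at most one such object, so at most one of its two marked sites is covered. Hence some truth assignment makes all covered literals true. It violates some clause $j$, and then $C_j$ is available. Every target therefore contains a species other than $X$, and $\sigma\le6/\rho$.

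Suppose instead that the formula has a satisfying assignment. The complement of $B$ splits into four quadrants arranged as a pinwheel; tile each with translates of $Z$. Fill each narrow cell with $Z$, and place $Z$ in each wide cell so that it covers the true literal. We claim that only $X$ remains available.

Every copy of $Z$ contains a site together with its six neighbors. An available copy would thus need three consecutive empty sites in one of the rows $y=1,2,3$. There are none, since each rung borders at most one wide cell.

A copy of $X$ or $C_j$ inside $B$ must have its long rows horizontal. It is therefore in the original position or is its image under the half-turn of $B$. A half-turned copy has a rung at $x=5$, which lies in a filled narrow cell. In the original position, $C_j$ contains a covered literal.

So $\{X\}$ is a target and $X$ has symmetry order 1, which gives $\sigma=6/(\varepsilon\rho)$. The two cases differ by a factor of at least $1/\varepsilon$, and $\varepsilon$ is arbitrary. ∎

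Finally, $\sigma$ also governs the time $\tau_L$ at which a periodic $L\times L$ lattice jams. Call a target *slowest* if its rate is $1/\sigma$. Let $c>0$ be the sum of $g(K)$ over the finitely many translation classes of slowest targets.

**Theorem 4.** For every mixture and every real $u$, as $L\to\infty$,

$$\mathbb P\big(\tau_L\le\sigma[\ln(cL^2)+u]\big)\to\exp(-e^{-u}),\qquad \mathbb E\,\tau_L=\sigma[\ln(cL^2)+\gamma]+o(1),\tag{3.9}$$

where $\gamma$ is Euler's constant.

*Proof.* Put $t=\sigma[\ln(cL^2)+u]$. Then $\tau_L\le t$ exactly when $\mathcal A_t$ is empty.

A connected component of $\mathcal A_t$ with rate above $1/\sigma$ contains a connected subset with rate in $(1/\sigma,\,1/\sigma+\lambda_+]$. Such subsets form finitely many translation classes. By Eq. (2.2), the probability that any of them is available is $O(L^2e^{-(1/\sigma+\delta)t})$ for some $\delta>0$, which tends to zero. Any other component has bounded size. For large $L$ it is therefore a target, and so a slowest one. It suffices to study the number $N$ of components that are slowest targets.

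The $k$th factorial moment of $N$ is the sum, over distinct slowest targets $K_1,\dots,K_k$, of the probability that all are components. Distinct components share no placement, so each term is at most $e^{-kt/\sigma}=O(L^{-2k})$. Tuples with two members within distance $\sqrt L$ thus contribute $O(1/L)$.

For any other tuple, the term is $e^{-kt/\sigma}$ times a probability in the process with all the $K_j$ suppressed: that at time $t$ each $K_j$ is available and each $\partial K_j$ is blocked. With probability $1-o(1)$, all members of the $\partial K_j$ have been attempted by then. In that case the event coincides with all the $K_j$ staying available forever. By locality its probability is $\prod_jg(K_j)+o(1)$, uniformly over these tuples.

The factorial moment therefore tends to $(cL^2e^{-t/\sigma})^k=e^{-ku}$. So $N$ is asymptotically Poisson with mean $e^{-u}$, which proves the first claim.

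For the mean we need tail bounds that are uniform in large $L$. By the argument above, any available placement lies in a connected available set with rate in $[1/\sigma,\,1/\sigma+\lambda_+]$. There are $O(L^2)$ such sets, so $\mathbb P(\tau_L>t)\le a_1e^{-u}$. Here and below the $a_j$ are positive constants.

For the other tail, fix a slowest target $K$. Intersect the event $E$ of the Lemma with the event that no member of $K$ is attempted before time $t+1$. For $t\geq0$ the intersection has probability at least $a_2e^{-t/\sigma}$ and forces $\tau_L>t$. It has at least $a_3L^2$ independent translates. Hence $\mathbb P(\tau_L\le t)\le\exp(-a_4e^{-u})$.

These bounds make $\tau_L/\sigma-\ln(cL^2)$ uniformly integrable. Its mean thus converges to $\gamma$, the mean of the limiting law. ∎

When all rates are equal and some target is a single placement, the mean in Eq. (3.9) reduces to Sudbury's formula [9].

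## IV. Concluding remarks

For every finite mixture, the relaxation spectrum is exactly the set of total rates of its targets, and all amplitudes are positive. Symmetry enters through the attempt rate (2.1), so by itself it gives only the bound $\sigma\le\max_i6/(n_ir_i)$. The true value can be smaller in three ways: one component may fit inside another, an asymmetry may be hidden from neighboring objects, or no packing may be able to isolate the slowest placement.

The proofs of Theorems 1, 2 and 4 apply unchanged on $\mathbb Z^d$ with any finite group of lattice rotations, with 6 replaced by the order of that group. On the cubic lattice they give $\sigma=24/n$, the number of distinct orientations, for every pure shape that tiles. This proves the observation of Ref. [8] for such shapes.

We have not compared the jamming coverage of a mixture with those of its components, and the constants $g(K)$ are not known in closed form in two dimensions. We also leave open whether a single shape on the triangular lattice can have a relaxation time other than 1, 2, 3 or 6.
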